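\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\DUC}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Robust shadowing and generalized hyperbolicity:\\ Sakai's theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a compact invariant set of a diffeomorphism of a Banach space. We prove that the shadowing property near $\Lambda$ persists under small perturbations if and only if $\Lambda$ satisfies a uniform transversality condition. In a Hilbert space this condition is generalized hyperbolicity on $\Lambda$. Thus robust shadowing, with no rate assumed, forces Lipschitz shadowing and Lipschitz periodic shadowing. We do not assume expansivity, compactness of the derivative, finite-dimensional unstable spaces or the existence of periodic points. The finite-dimensional proof rests on hyperbolicity of periodic points, which fails here. We replace it by a direct argument that includes a closing lemma with constants independent of the dimension.
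\end{abstract}

\section{Introduction}

Hyperbolicity owes its place in finite-dimensional dynamics to theorems in two directions. Axiom~A and strong transversality imply structural stability and shadowing. Conversely, they follow from structural stability (Ma\~n\'e \cite{M87}), from robust topological stability (Moriyasu \cite{Mo}) and from robust shadowing (Sakai \cite{Sa}). The converses show that the definition cannot be weakened.

Tikhomirov \cite{T1} proposed the following replacement of these two conditions in a Banach space $\Bb$, building on the linear theory of \cite{BCDMP,CGP}. We state it for an invariant set.

\begin{defin}\label{def:GH}
A diffeomorphism $f$ is \emph{generalized hyperbolic} on an invariant set $\Lambda$ if there are $C>0$, $\lambda\in(0,1)$ and splittings $\Bb=E^s_x\oplus E^u_x$, $x\in\Lambda$, with projections of norm at most $C$, such that
\[
Df(x)E^s_x\subseteq E^s_{f(x)},\qquad Df^{-1}(x)E^u_x\subseteq E^u_{f^{-1}(x)},
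\]
and $\|Df^n(x)|_{E^s_x}\|,\|Df^{-n}(x)|_{E^u_x}\|\le C\lambda^n$ for $n\ge0$. The splitting may be discontinuous.
\end{defin}

For $\Lambda=\Bb$ this condition is robust and implies Lipschitz shadowing \cite{T1} and topological stability \cite{T2}. The converse results in Banach spaces that we know of concern linear systems \cite{DP,MNST,Pi}. There shadowing is automatically Lipschitz, so the problem belongs to operator theory. For nonlinear maps shadowing can have an arbitrarily bad rate, and the problem is to extract a uniform estimate on the derivative from a purely qualitative hypothesis.

We solve this problem for compact invariant sets.
\begin{enumerate}
\item \textbf{Banach spaces.} Robust shadowing near $\Lambda$ is equivalent to uniform transversality on $\Lambda$, and to Lipschitz shadowing near $\Lambda$ (Theorem~\ref{thm:main}).
\item \textbf{Hilbert spaces.} These properties are equivalent to generalized hyperbolicity on $\Lambda$ (Theorem~\ref{thm:hilbert}).
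\item \textbf{Stability.} A uniformly structurally stable diffeomorphism of a Hilbert space that has shadowing is generalized hyperbolic on every compact invariant set (Corollary~\ref{cor:global}).
\end{enumerate}

The closest earlier results are Sakai's theorem and its version for chain components \cite{WGW}. Sakai first shows that periodic points are robustly hyperbolic. He then obtains Axiom~A from the theorem of Aoki and Hayashi \cite{Ao,Ha}, which depends on the ergodic closing lemma \cite{M82}. This route is closed in infinite dimensions. Periodic points of a generalized hyperbolic map need not be hyperbolic or isolated, there is no index to compare, and bounded sequences of unit vectors need not subconverge. Moreover, a trajectory that shadows a pseudotrajectory of $\Lambda$ need not be precompact.

The new ingredients are a closing lemma for trajectories that shadow a periodic sequence (Lemma~\ref{lem:closing}) and a way to obtain transversality directly, without first proving a version of Axiom~A. Several auxiliary steps adapt known ideas, and we credit these where they appear. We do not settle the case of noncompact $\Lambda$, nor the conjecture of \cite{T1} that generalized hyperbolicity implies structural stability.

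Section~\ref{sec:results} states the results, Section~\ref{sec:examples} gives examples and Section~\ref{sec:scheme} outlines the proof. Sections~\ref{sec:linear} and~\ref{sec:pert} contain the linear theory and the perturbation lemmas. The main implication is proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} lists open questions, and Appendix~A treats Hilbert spaces.

\section{Main results}\label{sec:results}

Let $\Bb$ be a real Banach space. As in \cite{T1}, $\DUC(\Bb)$ is the class of $C^1$-diffeomorphisms $f$ of $\Bb$ for which there are $R\ge2$ and a nondecreasing function $r$, with $r(t)\to0$ as $t\to0$, such that
\[
\|Df(x)\|,\ \|Df^{-1}(x)\|\le R,\qquad \|Df(x)-Df(y)\|\le r(|x-y|).
\]
We fix $f\in\DUC(\Bb)$ and write $U_a(X)$ for the open $a$-neighborhood of a set $X$.

A general Banach space has no smooth bump functions. We therefore measure perturbations, as in \cite{T2}, by
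\[
\|g-f\|_L=\sup|g-f|+\Lip(g-f).
\]
If this number is at most $1/(2R)$, then $g$ is a bi-Lipschitz homeomorphism. For $g\in\DUC(\Bb)$ it is the uniform $C^1$ distance.

A \emph{$\delta$-pseudotrajectory} of $g$ is a sequence $\{y_k\}$, indexed by a finite or infinite interval of $\Zz$, with $|y_{k+1}-g(y_k)|\le\delta$. The map $g$ has \emph{shadowing on $U$} if for every $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudotrajectory in $U$ stays within $\eps$ of a trajectory of $g$. The shadowing is \emph{Lipschitz} if one can take $\eps=L\delta$ for all small $\delta$. \emph{Lipschitz periodic shadowing} means that periodic pseudotrajectories are shadowed in this way by periodic trajectories.

\begin{defin}
A compact invariant set $\Lambda$ is \emph{stably shadowable} if there are a neighborhood $U$ of $\Lambda$ and $\sigma_0>0$ such that every $g$ with $\|g-f\|_L<\sigma_0$ has shadowing on $U$. The dependence of $\delta$ on $\eps$ is arbitrary and may vary with $g$.
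\end{defin}

The next condition is a uniform version of Ma\~n\'e's criterion for Axiom~A and strong transversality \cite{M77}.

\begin{defin}
A point $x$ is \emph{$M$-transversal} if every $w\in\Bb$ can be written as $w^s+w^u$ with
\[
|Df^M(x)w^s|+|Df^{-M}(x)w^u|\le\tfrac15|w|.
\]
A set is \emph{uniformly transversal} if its points are $M$-transversal for a common $M\ge1$.
\end{defin}

\begin{thm}[Main theorem]\label{thm:main}
Let $\Lambda$ be a compact invariant set of $f\in\DUC(\Bb)$. The following are equivalent.
\begin{itemize}
\item[(M1)] $\Lambda$ is stably shadowable.
\item[(M2)] $f$ has Lipschitz shadowing on a neighborhood of $\Lambda$.
\item[(M3)] $\Lambda$ is uniformly transversal.
\item[(M4)] All $g$ with $\|g-f\|_L$ small have Lipschitz shadowing and Lipschitz periodic shadowing on a common neighborhood of $\Lambda$, with common constants.
\end{itemize}
If $\Bb$ is superreflexive, it suffices in \textup{(M1)} to consider $g\in\DUC(\Bb)$.
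\end{thm}

The substance of the theorem is the implication (M1)$\Rightarrow$(M3).

\begin{thm}\label{thm:hilbert}
If $\Bb$ is a Hilbert space, then \textup{(M1)--(M4)} hold if and only if $f$ is generalized hyperbolic on $\Lambda$.
\end{thm}

Following \cite{T1}, call $f$ \emph{uniformly structurally stable} if all $C^1$-close maps in $\DUC(\Bb)$ are conjugate to $f$ by homeomorphisms close to the identity that are uniformly continuous together with their inverses. Such conjugacies preserve shadowing, which gives the following.

\begin{cor}\label{cor:global}
Let $\Bb$ be superreflexive, and let $f$ lie in the $C^1$-interior of the set of maps in $\DUC(\Bb)$ with shadowing on $\Bb$. This holds, for example, if $f$ has shadowing and is uniformly structurally stable. Then every compact invariant set of $f$ is uniformly transversal. If $\Bb$ is a Hilbert space, $f$ is generalized hyperbolic on every such set.
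\end{cor}

\section{Examples}\label{sec:examples}

\begin{example}[Hyperbolicity cannot be the conclusion]
On $\ell^2(\Zz)$ put $f(x)_{j+1}=2x_j$ for $j<0$ and $f(x)_{j+1}=x_j/2$ for $j\ge0$. This weighted shift is generalized hyperbolic \cite{BCDMP}. The compact set $\Lambda=\{x:|x_j|\le2^{-|j|}\}$ is invariant, hence stably shadowable. The dynamics on it is the full shift on $[-1,1]^{\Zz}$. It is not expansive, and none of its periodic points is hyperbolic.
\end{example}

\begin{example}[A splitting cannot be the conclusion in every Banach space]
There are linear isomorphisms of Banach spaces that have shadowing and are not generalized hyperbolic \cite{MNST,Pi}. For them $\Lambda=\{0\}$ satisfies (M2) but not Definition~\ref{def:GH}.
\end{example}

\begin{example}[Robustness is needed]
A diffeomorphism of $\mathbb R$ equal to $x-x^3$ near $0$ has shadowing near $\Lambda=\{0\}$, and $\Lambda$ is not uniformly transversal.
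\end{example}

\section{Scheme of the proof}\label{sec:scheme}

Transversality fails when some solution of the adjoint linearized equation has long peaks. A map that is affine on balls of one fixed radius along a trajectory with a bounded adjoint solution does not have shadowing (Lemma~\ref{lem:affine}). We produce such a map by a small perturbation.

The obstacle is recurrence. We can make $f$ affine on balls of a fixed radius only along a trajectory whose points are uniformly separated, or near a periodic trajectory. We deal with this in two stages.
\begin{enumerate}
\item We prove that the linearization along every fine periodic pseudotrajectory is transversal, and remains so under perturbations whose size does not depend on the period (Proposition~\ref{prop:loops}). This stage uses the closing lemma.
\item From a long peak in $\Lambda$ we build a pseudotrajectory with two periodic ends, and shadow it. The first stage gives quantitative control of both ends of the shadowing trajectory. This lets us make each end either separated or asymptotic to a periodic trajectory.
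\end{enumerate}
Throughout, approximate adjoint solutions are moved from one trajectory to another by Lemma~\ref{lem:join}.

\section{Inhomogeneous linear equations}\label{sec:linear}

Put $H=4R^2$ and $c=\log(2H)$. In this section $\cA=\{A_k\}$ is a sequence of isomorphisms with $\|A_k^{\pm1}\|\le H$, and $\Phi(k,j)$ is its transition operator from time $j$ to time $k$. All constants may depend on $H$. We say that $\cA$ is \emph{$M$-transversal at $k$} if every $w$ can be written as $w^s+w^u$ with
\begin{equation}\label{eq:T}
|\Phi(k+M,k)w^s|+|\Phi(k-M,k)w^u|\le\tfrac15|w|.
\end{equation}
It is \emph{transversal} if one $M$ works for all $k\in\Zz$. Since $|w^s|,|w^u|\le H^M|w|$, inequality \eqref{eq:T} survives, with $\frac14$ in place of $\frac15$, any change of the operators that is small in terms of $M$.

A \emph{covector} is a sequence of nonzero functionals $\xi_k\in\Bb^*$ with $\xi_k=\xi_{k+1}A_k$. It has an \emph{$n$-peak} at $k$ if $|\xi_{k+j}|\le2|\xi_k|$ for $|j|\le n$.

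\subsection{Transversality and bounded solutions}

\begin{lem}\label{lem:dual}
If $\cA$ is $M$-transversal at $k$, then $\max(|\xi_{k-M}|,|\xi_{k+M}|)\ge5|\xi_k|$ for every covector. Conversely, if no covector has an $n$-peak, then $\cA$ is transversal, with $M$ depending only on $n$. In particular, a transversal sequence has no bounded covector.
\end{lem}

\begin{proof}
The first claim follows by applying $\xi_k$ to $w^s+w^u$.

Suppose that there are no $n$-peaks, and put $\mu_m=\max_{|j|\le mn}|\xi_{k+j}|$. Then $\mu_{m}>2\mu_{m-1}$, so this maximum is attained within $n$ of an endpoint. Hence $\max|\xi_{k\pm mn}|\ge2^mH^{-n}|\xi_k|$. Choose $m$ with $2^mH^{-n}\ge6$ and put $M=mn$. The infimum of the left side of \eqref{eq:T} over all decompositions of $w$ is a norm. Its dual norm is $\xi_k\mapsto\max|\xi_{k\pm M}|$. By the Hahn--Banach theorem the infimum is at most $|w|/6$.
\end{proof}

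Call a positive sequence $\{\omega_k\}$ \emph{$\gamma$-slow} if $|\log(\omega_{k+1}/\omega_k)|\le\gamma$. The next lemma combines truncated Perron sums with Graves' iteration \cite{Gr}.

\begin{lem}\label{lem:solve}
For every $M$ there are $L,\tau,\gamma>0$ with the following property. Let $\cA$ satisfy \eqref{eq:T}, with $\frac14$ in place of $\frac15$, at all points of an interval $I$. Let $G_k$ be maps defined on $\{|v|\le\rho\}$ with $\Lip(G_k-A_k)\le\tau$, and let $|G_k(0)|\le\omega_k\le\rho/L$, where $\omega$ is $\gamma$-slow. Then $v_{k+1}=G_k(v_k)$ has a solution on $I$ with $|v_k|\le L\omega_k$. If all the data are periodic, the solution can be taken periodic.
\end{lem}

\begin{proof}
Let $e^{\gamma M}=5/4$ and $\|w\|=\sup|w_k|/\omega_k$. Given $\{w_j\}$, extended by zero outside $I$, decompose each $w_j$ and put
\[
(Sw)_k=\sum_{k-M<j\le k}\Phi(k,j)w^s_j-\sum_{k<j\le k+M}\Phi(k,j)w^u_j.
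\]
Then $\|Sw\|\le C\|w\|$ with $C=C(M)$, and
\[
(Sw)_k-A_{k-1}(Sw)_{k-1}-w_k=-\Phi(k,k-M)w^s_{k-M}-\Phi(k,k+M)w^u_{k+M}.
\]
The right side has norm at most $\frac58\|w\|$.

Define $v^0=0$, $w^m_{k+1}=G_k(v^m_k)-v^m_{k+1}$ and $v^{m+1}=v^m+Sw^m$. Then $\|w^0\|\le2$ and $\|w^{m+1}\|\le(\frac58+2\tau C)\|w^m\|$. For $\tau=1/(16C)$ and $L=8C$ the iterates stay in the domain and converge to the required solution. In the periodic case choose the decompositions periodically.
\end{proof}

\begin{lem}\label{lem:shadow}
Let $X$ be a uniformly transversal set, not necessarily invariant. There are $a_1,\sigma,L,\gamma>0$ with the following property. Suppose that $\|g-f\|_L\le\sigma$, that $\{y_k\}_{k\in I}\subset U_{a_1}(X)$, and that $|y_{k+1}-g(y_k)|\le\omega_k\le a_1$ with $\omega$ $\gamma$-slow. Then $g$ has a trajectory with $|x_k-y_k|\le L\omega_k$. It can be taken periodic if $y$ and $\omega$ are periodic.
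\end{lem}

\begin{proof}
Extend $y$ to $\Zz$ by trajectories of $f$. If $a_1$ and $\sigma$ are small, then for $k\in I$ the segment $y_{k-M},\dots,y_{k+M}$ is close to a segment of trajectory centered in $X$. So Lemma~\ref{lem:solve} applies to $A_k=Df(y_k)$ and $G_k(v)=g(y_k+v)-y_{k+1}$ on a small ball of fixed radius.
\end{proof}

\begin{lem}\label{lem:bounded}
Suppose that every finite sequence with $|y_k|\le1$ and $|y_{k+1}-A_ky_k|\le\delta$ lies within $\frac14$ of a solution of $v_{k+1}=A_kv_k$. Then $\cA$ is transversal, with $M$ depending only on $\delta$.
\end{lem}

\begin{proof}
Fix a finite interval $[i,j]$ and vectors with $|w_k|\le1$. Let $m$ be the infimum of $\max|v_k|$ over the solutions of $v_{k+1}=A_kv_k+w_{k+1}$ on $[i,j]$. Suppose that $m>1/\delta$, and take a solution $v$ of norm at most $2m$. The hypothesis applies to $v/(2m)$ and produces a solution of norm at most $m/2$, which is absurd. So $m\le1/\delta$.

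For a covector, $\sum_{i<k\le j}\xi_k(w_k)=\xi_j(v_j)-\xi_i(v_i)$. Therefore
\[
\delta\sum_{i<k\le j}|\xi_k|\le|\xi_i|+|\xi_j|.
\]
With $b_n=|\xi_{k-n}|+|\xi_{k+n}|$ this gives $b_n\ge\delta(|\xi_k|+b_1+\dots+b_{n-1})$. It follows that $b_n\ge\delta|\xi_k|$, and then that $b_n\ge(n-1)\delta^2|\xi_k|$. So there are no $n$-peaks once $(n-1)\delta^2>4$, and Lemma~\ref{lem:dual} applies.
\end{proof}

\begin{proof}[Proof that \textup{(M2)}, \textup{(M3)}, \textup{(M4)} are equivalent and imply \textup{(M1)}]
Lemma~\ref{lem:shadow} gives (M3)$\Rightarrow$(M4), and (M4) contains (M1) and (M2).

For (M2)$\Rightarrow$(M3) we rescale as in \cite{PT}. Let $L$ be the shadowing constant, $\delta=1/(16L)$, and $A_k=Df(x_k)$ along a trajectory in $\Lambda$. Let $y$ be as in Lemma~\ref{lem:bounded}. For small $t>0$ the points $x_k+ty_k$ form a $2t\delta$-pseudotrajectory. It is shadowed by a trajectory $x_k+tv_k$ with $|v_k-y_k|\le\frac18$. As $t\to0$ we have $v_{k+1}-A_kv_k\to0$, so $v$ comes within $\frac18$ of an exact solution on the given finite interval. Now apply Lemma~\ref{lem:bounded}.
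\end{proof}

\subsection{Approximate covectors}

For $\theta\le1/(2H)$, a \emph{$\theta$-covector} is a sequence of nonzero functionals with
\[
|\xi_k-\xi_{k+1}A_k|\le\theta|\xi_{k+1}|.
\]
We call $\theta$ its \emph{error}. The numbers $\log|\xi_k|$ then change by at most $c$ in one step. A $\theta$-covector on an infinite interval has \emph{exponent $s$} if $e^{-sk}|\xi_k|$ is bounded away from $0$ and $\infty$. A covector \emph{along} a sequence of points $\{y_k\}$ refers to $A_k=Df(y_k)$.

We use three elementary facts without further comment.
\begin{itemize}
\item A $\theta$-covector is exact for the operators $B_k=A_k+e_k\otimes(\xi_k-\xi_{k+1}A_k)$, where $\xi_{k+1}(e_k)=1$ and $|e_k|\le2/|\xi_{k+1}|$. Here $\|B_k-A_k\|\le2\theta$.
\item Changing the operators by at most $\theta'$ adds at most $\theta'$ to the error.
\item Multiplying by a $\gamma$-slow sequence, $\gamma\le1$, adds at most $4H\gamma$ to the error.
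\end{itemize}

The next lemma is a dual form of the familiar fact that directions can be interchanged in the absence of domination \cite{M82,BV}.

\begin{lem}[Joining]\label{lem:join}
For every $\theta'>0$ there are $\theta>0$ and $N$ with the following property. Let $\xi$ and $\zeta$ be $\theta$-covectors on $[0,N]$ with
\[
\frac{|\zeta_N|}{|\zeta_0|}\ge\frac12\,\frac{|\xi_N|}{|\xi_0|}.
\]
Then there is a $\theta'$-covector $\chi$ such that $\chi_0=\xi_0$ and $\chi_N$ is a multiple of $\zeta_N$.
\end{lem}

\begin{proof}
Take a small $\alpha>0$, $\theta=\alpha^2$ and $N\ge4\alpha^{-10}$. We construct $\chi$ with error at most $(8H+4)\alpha$. If $\xi_k/|\xi_k|$ is within $\alpha$ of $\pm\zeta_k/|\zeta_k|$ for some $k\ge1$, switch at time $k$ from $\xi$ to a multiple of $\zeta$. The error is at most $\theta+H\alpha$.

Otherwise $|a\xi_k+b\zeta_k|\ge\frac\alpha2\max(|a\xi_k|,|b\zeta_k|)$ for all real $a,b$ and all $k\ge1$. Put $\chi_k=a_k\xi_k+b_k\zeta_k$ and $m_k=\max(|a_k\xi_k|,|b_k\zeta_k|)$. The error is at most $\frac2\alpha(4H\alpha^2+2\theta)$ provided that
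\begin{equation}\label{eq:switch}
|a_{k+1}-a_k|\,|\xi_k|+|b_{k+1}-b_k|\,|\zeta_k|\le4H\alpha^2m_{k+1}.
\end{equation}
Let $q_k=|\zeta_k|/|\xi_k|$, normalized by $q_0=1$, so that $q_N\ge\frac12$.

Suppose first that $q_j\ge\alpha^{-4}q_i$ for some $i<j$. Let $a_k=1$ for $k<j$ and $a_k=0$ for $k\ge j$. Let $b_k=0$ for $k\le i$ and $b_k=\alpha^2/q_i$ for $k>i$. Each of the two jumps contributes at most $2H\alpha^2m_{k+1}$ to \eqref{eq:switch}.

If there is no such pair, then $\alpha^4/2\le q_k\le\alpha^{-4}$ for all $k$. Take $a_k=1-k/N$ and $b_k=k/N$. The left side of \eqref{eq:switch} is at most $4H\alpha^{-4}|\xi_{k+1}|/N$, while $m_{k+1}\ge\alpha^4|\xi_{k+1}|/4$.
\end{proof}

Say that $\{x_k\}_{k\in I}$ \emph{$(\eps,\ell)$-follows} $\{y_k\}_{k\in\Zz}$ if for every interval $J\subset I$ of length $\ell$ there is $m$ with $|x_k-y_{k+m}|\le\eps$ on $J$.

\begin{lem}[Transfer]\label{lem:transfer}
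For every $\theta'>0$ there is $\theta>0$ with the following properties.
\begin{itemize}
\item[(i)] Two $\theta$-covectors of the same exponent on a half-line can be joined, in either order and arbitrarily far out, with error $\theta'$.
\item[(ii)] Let $\xi$ be a $\theta$-covector of exponent $s$ along $\{y_k\}_{k\in\Zz}$, and let $r(\eps)\le\theta$. There is $\ell$ such that every infinite sequence that $(\eps,\ell)$-follows $y$ carries a $\theta'$-covector of exponent $s$. If its index set has an endpoint $k_1$, and $m=0$ works for the interval ending or starting there, this covector can be taken equal to $\xi_{k_1}$ at $k_1$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\theta$ and $N$ so that Lemma~\ref{lem:join} joins $2\theta$-covectors with error $\theta'/2$. Suppose that $e^{-sk}|\xi_k|$ and $e^{-sk}|\zeta_k|$ lie in $[C^{-1},C]$, and let $2^n\ge C^4$. On any interval of length $nN$ the growth factors of $\xi$ and $\zeta$ differ by a factor of at most $C^4$. So Lemma~\ref{lem:join} applies on one of its $n$ blocks of length $N$. This proves (i).

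For (ii), cover the index set by intervals of length $\ell\gg nN$ with overlaps of length $nN$. On each interval a shift of $\xi$ is a $2\theta$-covector. Join multiples of these shifts on the overlaps. For the resulting sequence $\chi$, the quantity $\log|\chi_k|-sk$ varies on each interval by at most a constant independent of $\ell$. Multiplication by an $O(1/\ell)$-slow sequence makes it bounded.
\end{proof}

\subsection{Periodic sequences}

A perturbation along a periodic trajectory must have the least period of that trajectory. The next lemma makes this possible.

\begin{lem}\label{lem:periodic}
For every $\theta'>0$ there is $\theta>0$ with the following property. Let $\cA$ be $p$-periodic with $\|A_k^{\pm1}\|\le H/2$. Suppose that some sequence within $\theta$ of $\cA$, periodic or not, fails to be transversal. Then there are a $p$-periodic sequence $\cB$ within $\theta'$ of $\cA$ and a linear space $\Omega$ of dimension $1$ or $2$, invariant under the shift by $p$, whose nonzero elements are covectors of $\cB$ of exponent $0$.
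\end{lem}

\begin{proof}
By Lemma~\ref{lem:dual}, the nontransversal sequence has covectors with $n$-peaks for every $n$.

\textbf{Long periods.} Let $\theta_1$ and $N$ correspond to $\theta'/4$ in Lemma~\ref{lem:join}. Put $\gamma=\theta_1/(8H)$ and let $\theta\le\theta_1/2$. Take a covector with a $p$-peak, say at $0$, and multiply it by $e^{-\gamma|k|}$. We get a $\theta_1$-covector $\xi$ of $\cA$. The numbers $D_i=\log(|\xi_{i+p}|/|\xi_i|)$ satisfy
\[
|D_{i+1}-D_i|\le2c,\qquad D_{-p}\ge\gamma p-\log2,\qquad D_0\le\log2-\gamma p.
\]
If $\gamma p>\log2+2cN$, there is $i$ with $D_i\ge0>D_{i+N}$, and then $D_i\le2cN$.

Since $D_i>D_{i+N}$, we can join $\{\xi_{i+p+m}\}_{m=0}^N$ to $\{\xi_{i+m}\}_{m=0}^N$. This gives a $\theta'/4$-covector $\chi$ on $[i+N,i+N+p]$ whose last term is $\mu$ times the first, where $|\log|\mu||\le4cN$. Multiply it by $|\mu|^{-k/p}$. If $p\ge p_*(\theta')$, the error stays below $\theta'/2$. Extend the result by $\chi_{k+p}=\pm\chi_k$, and make it exact by a $p$-periodic correction.

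\textbf{Short periods.} We use Hedlund's spectral argument \cite{He}. Suppose that the lemma fails for a fixed $p<p_*$ and sequences $\cA^n$ with $\theta_n\to0$. Let $T_n$ be the adjoint of $A^n_{p-1}\cdots A^n_0$. The peaks provide unit functionals $\xi^n$ such that $\limsup_n|T_n^j\xi^n|\le2H^p$ for all $j\in\Zz$.

The operator $T=\{T_n\}$ acts on the complexification of $\ell^\infty(\Bb^*)/c_0(\Bb^*)$. Its bounded two-sided orbits form a nonzero Banach space, on which $T$ is an invertible isometry for the norm $\sup_j|T^je|$. This isometry has an approximate eigenvalue $\mu$ with $|\mu|=1$. Evaluate approximate eigenvectors at a time $j$ where the supremum is nearly attained. Along a subsequence we obtain complex unit functionals $\psi_n$ with $T_n\psi_n-\mu\psi_n\to0$.

If $\mu$ is real, we may take $\psi_n$ real. Otherwise $\operatorname{Re}\psi_n$ and $\operatorname{Im}\psi_n$ are uniformly independent. Indeed, if unimodular multiples of $\psi_n$ were asymptotically real along a subsequence, then $\mu$ would be real. In both cases a real correction of $A^n_{p-1}$, of rank at most two and norm tending to zero, makes $\psi_n$ an exact eigenvector. The covectors generated by its real and imaginary parts span a space $\Omega$ as required. This is a contradiction.
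\end{proof}

\section{Perturbation lemmas}\label{sec:pert}

Fix a Lipschitz function $\beta:\Bb\to[0,1]$ equal to $1$ on a ball $|v|\le b$ and to $0$ for $|v|\ge1$. A superreflexive space has an equivalent uniformly smooth norm \cite{En}, and there we take $\beta$ with uniformly continuous derivative. All maps constructed below then belong to $\DUC(\Bb)$, which accounts for the last assertion of Theorem~\ref{thm:main}.

A set or an indexed sequence is \emph{separated} if the distances between its different members are bounded away from zero.

We use two basic perturbations. First, let $S$ be finite and let $0<d_x\le\dist(x,S\setminus\{x\})$. For given vectors $e_x$, the map
\begin{equation}\label{eq:bump}
\phi(y)=\sum_{x\in S}\beta\big(3(y-x)/d_x\big)e_x
\end{equation}
satisfies $\phi(x)=e_x$, $\sup|\phi|\le\max|e_x|$ and $\Lip\phi\le6\Lip\beta\cdot\max(|e_x|/d_x)$.

The second is Franks' construction \cite{Fr}. Let $S$ be separated, $\|g-f\|_L\le\sigma$, and $\|B_x-Df(x)\|\le\sigma$ for $x\in S$. For small $\rho$, change $g$ on the $\rho$-balls around $S$ to
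\begin{equation}\label{eq:franks}
g'(x+v)=g(x+v)+\beta(v/\rho)\big(g(x)+B_xv-g(x+v)\big).
\end{equation}
The last bracket vanishes at $v=0$ and has Lipschitz constant at most $2\sigma+r(\rho)$. Hence $\|g'-f\|_L\le K_0\sigma$, with $K_0$ depending only on $\beta$. The map $g'$ agrees with $g$ on $S$, and it is affine with linear part $B_x$ on the $b\rho$-ball around $x$.

\begin{lem}\label{lem:affine}
Let $g$ have shadowing on $U_a(\Lambda)$. Let $\{x_k\}_{k\in\Zz}\subset U_{a/2}(\Lambda)$ be a trajectory of $g$. If $g$ is affine on balls of a fixed radius $\rho$ around the $x_k$, with linear parts $B_k$ satisfying $\|B_k^{\pm1}\|\le H$, then $\{B_k\}$ is transversal.
\end{lem}

\begin{proof}
We may assume that $\rho\le a/2$. Shadow the pseudotrajectories $x_k+\frac\rho2y_k$, $|y_k|\le1$, with accuracy $\rho/8$. This verifies the hypothesis of Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{A closing lemma}

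As in Pugh's lemma \cite{Pu}, we select a closest return. We then move all the intermediate returns out of the way by one common displacement. The displacement is built from the differences $z_{k+p}-z_k$.

\begin{lem}[Closing]\label{lem:closing}
For every $\sigma>0$ there is $\eps>0$ with the following property. Let $\{z_k\}_{k\in\Zz}$ be a trajectory of $f$ that is not separated. Suppose that for some $p\ge1$ we have $|z_k-z_l|\le2\eps$ whenever $k\equiv l\pmod p$. Then for every $\kappa>0$ there is a map $g$, with $\Lip(g-f)\le\sigma$ and $\sup|g-f|\le\kappa$, that has a periodic trajectory in $U_\kappa(\{z_k\})$.
\end{lem}

\begin{proof}
Choose $\nu\in(0,\frac1{10})$ with $120R\nu\Lip\beta\le\sigma$, and put $K=2/\nu$. Choose $\theta>0$ and $\ell$ with
\begin{equation}\label{eq:constants}
32K(3\theta+2R/\ell)\le\nu^2,
\end{equation}
and then $\eps$ with $r(2\eps)\le\theta$.

Suppose that $\inf_k|z_{k+q}-z_k|=0$ for some $q\ge1$, and take the least such $q$. The points $z_k,\dots,z_{k+q-1}$ are then separated uniformly in $k$, and one term of \eqref{eq:bump} closes them up for a suitable $k$. So we may assume that
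\begin{equation}\label{eq:aperiodic}
\inf_k|z_{k+q}-z_k|>0\qquad\text{for every }q\ge1.
\end{equation}

\textbf{Step 1: a weight.} Put $w_k=\sup\{|z_{l+p}-z_l|:l\equiv k\pmod p\}$. This sequence is periodic and positive. Let $w_-$ and $w_+$ be its extreme values. Choose $\gamma\in(0,1]$ with $R^{\gamma\ell}\le2$, and $\rho>0$ with $r\big(R^\ell\rho(2w_+/w_-)^{1/\gamma}\big)\le\theta$. Define
\[
W_i=\sup_k\,w_k\,(1+|z_i-z_k|/\rho)^{-\gamma}.
\]
Then $w_-\le W_i\le w_+$, and $W_j\le2W_i$ whenever $|z_i-z_j|\le\rho$.

We claim that for each $i$ there are vectors $u_m$, $|m|\le\ell$, with
\begin{equation}\label{eq:u}
|u_0|=W_i,\qquad|u_m|\le8W_{i+m},\qquad|u_{m+1}-Df(z_{i+m})u_m|\le2\theta|u_m|.
\end{equation}
Choose $k$ such that $t=(1+|z_i-z_k|/\rho)^{-\gamma}$ satisfies $tw_k\ge W_i/2$. Then $t\ge w_-/(2w_+)$. For $|m|\le\ell$ our choices of $\rho$ and $\gamma$ give
\[
\|Df(z_{i+m})-Df(z_{k+m})\|\le\theta,\qquad W_{i+m}\ge tw_{k+m}/2.
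\]
Take $l\equiv k\pmod p$ with $|z_{l+p}-z_l|\ge w_k/2$, and put $v_m=z_{l+m+p}-z_{l+m}$. Then $|v_m|\le w_{k+m}$ and $|v_{m+1}-Df(z_{k+m})v_m|\le\theta|v_m|$. The vectors $u_m=W_iv_m/|v_0|$ satisfy \eqref{eq:u}, because $W_i/|v_0|\le4t$.

\textbf{Step 2: clearing a ball.} Let $\eta$ be the minimum of $|z_i-z_j|/W_i$ over distinct $i,j\in[-n,n]$, and let $(i,j)$ attain it. Since the trajectory is not separated, $\eta\to0$ as $n\to\infty$. We take $n$ large. Let $J$ be the interval with endpoints $i$ and $j$, and put $\lambda_k=\eta W_k$. Thus
\[
|z_i-z_j|=\lambda_i,\qquad|z_k-z_l|\ge\lambda_k\quad\text{for distinct }k,l\in J.
\]

Let $P$ be the set of $h\in J\setminus\{i,j\}$ with $|z_h-z_i|\le K\lambda_i$. By \eqref{eq:aperiodic}, any two elements of $P\cup\{i,j\}$ are more than $2\ell$ apart. With $u_m$ from \eqref{eq:u}, define
\[
y_{h+m}=z_{h+m}+2K\eta\,(1-|m|/\ell)\,u_m\qquad(h\in P,\ |m|\le\ell),
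\]
and put $y_k=z_k$ for the remaining $k\in J$. The point $y_{h+m}$ is $O(\eta)$-close to $z_{i+m}$. By \eqref{eq:aperiodic}, the points $z_{i+m}$, $|m|\le\ell$, are separated by a constant independent of $n$. For large $n$ we obtain the following.
\begin{itemize}
\item[(a)] If $|y_k-y_l|\le\lambda_k$, then $\frac12\le\lambda_l/\lambda_k\le2$.
\item[(b)] $|y_k-z_i|\ge K\lambda_i$ for $k\in J\setminus\{i,j\}$. Indeed, the points $z_h$, $h\in P$, were moved by $2K\lambda_i$.
\item[(c)] $|y_{k+1}-f(y_k)|\le\nu^2\lambda_k$. Indeed, for $k=h+m$ the left side is at most $2K\eta(3\theta+2R/\ell)|u_m|$. Now use $\eta|u_m|\le8\lambda_{i+m}\le16\lambda_k$ and \eqref{eq:constants}.
\item[(d)] The closed ball of radius $\lambda_k/5$ around $y_k$ contains $y_l$ for at most two indices $l$.
\end{itemize}
To see (d), consider two points of this ball. If both are unmoved, or both were moved with the same $m$, their distance has not changed and is at least $\lambda_k/2$. If they were moved with different $m$, their distance is much larger than $\eta$. So the ball contains at most one moved and one unmoved point.

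\textbf{Step 3: closing.} Call a pair $k<l$ in $J$ \emph{tight} if $|y_k-y_l|\le\nu\lambda_k$. Choose a tight pair with $l-k$ minimal. If there is none, let $k<l$ be the endpoints of $J$. We turn $y_{k+1},\dots,y_l$ into a cycle.

No pair in $(k,l]$ is tight. So for $k<s<l$ the other points of the cycle are at distance at least $d_s=\nu\lambda_s/2$ from $y_s$, by (a). By (c), the required correction $e_s=y_{s+1}-f(y_s)$ satisfies $|e_s|\le2\nu d_s$.

At $y_l$ the correction is $e_l=y_{k+1}-f(y_l)$. If the pair is tight, then $|e_l|\le2R\nu\lambda_k$, and (d) allows $d_l=\lambda_k/10$. Otherwise $|e_l|\le2R\lambda_i$, and (b) allows $d_l=\lambda_i/\nu$.

In all cases $|e_s|\le20R\nu d_s$. Adding the map \eqref{eq:bump} to $f$ gives $g$ with $\Lip(g-f)\le\sigma$. Both $\sup|g-f|$ and the distance from the cycle to $\{z_k\}$ are $O(\eta)$.
\end{proof}

\subsection{Changing the linear part at a periodic trajectory}

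We need to change the derivative at a periodic trajectory without losing the trajectories that converge to it. In finite dimensions this is the purpose of Gourmelon's version of Franks' lemma \cite{Go}.

\begin{lem}\label{lem:landing}
Let $O$ be a finite union of periodic trajectories of $f$. Let $\|B_x-Df(x)\|\le\sigma$ for $x\in O$, with $\sigma$ small. Suppose that for every $t\in[0,1]$ the operators $A^t_x=(1-t)Df(x)+tB_x$ form a transversal sequence along each trajectory in $O$. Let finitely many forward or backward half-trajectories of $f$ converging to $O$ be given.

Then for every $\kappa>0$ there is $g$ with $\|g-f\|_L\le K_0\sigma$ and the following properties. It equals $f$ on $O$ and outside $U_\kappa(O)$. It is affine with linear part $B_x$ near each $x\in O$. It has half-trajectories that are $\kappa$-close and asymptotic to the given ones.
\end{lem}

\begin{proof}
By compactness of $[0,1]$, the constants $L,\tau,\gamma$ of Lemma~\ref{lem:solve} can be chosen independent of $t$. Take $n$ with $(1+\Lip\beta)\sigma/n\le\tau$. Put $g_{-1}=f$. Let $g_0$ be obtained from $f$ by \eqref{eq:franks}, with linear parts $Df(x)$ and a radius $\rho_0$. For $1\le i\le n$ put
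\[
g_i(x+v)=g_{i-1}(x+v)+\tfrac1n\,\beta(v/\rho_i)\big(B_x-Df(x)\big)v,\qquad x\in O.
\]
The radii $\rho_0\gg\rho_1\gg\dots\gg\rho_n$ are chosen successively. The map $g=g_n$ has the stated size, after enlarging $K_0$ if necessary, and the stated form.

Fix $i\ge0$ and put $t=\max(i-1,0)/n$. There is $\rho>0$, independent of $\rho_i$, such that $\Lip(g_i-A^t_x)\le\tau$ on the $\rho$-ball around each $x\in O$. Let $\{y_k\}$ be a forward half-trajectory of $g_{i-1}$ converging to $O$. It lies in $U_{\rho/2}(O)$ for $k\ge T$, where $T$ does not depend on $\rho_i$.

The errors $|y_{k+1}-g_i(y_k)|$ tend to zero as $k\to\infty$, and their supremum tends to zero with $\rho_i$. They have a $\gamma$-slow majorant with the same two properties. Lemma~\ref{lem:solve} on $[T,\infty)$ gives a half-trajectory of $g_i$ asymptotic to $y$. Extend it back to the initial time. As $\rho_i\to0$ it converges to $y$ uniformly. Backward half-trajectories are treated in the same way, and induction on $i$ completes the proof.
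\end{proof}

\section{Robust shadowing implies transversality}\label{sec:proof}

Assume (M1), and choose $a>0$ with $U_a(\Lambda)\subset U$. Both proofs below depend on a parameter $\theta$. We call a quantity \emph{small} if it has a bound that tends to zero with $\theta$ and does not depend on the other choices. Lemmas~\ref{lem:join}--\ref{lem:periodic} turn small errors into small errors, and we apply them a fixed number of times in succession.

\subsection{Periodic pseudotrajectories}

\begin{prop}\label{prop:loops}
There is $\theta_*>0$ with the following property. If $\{y_k\}\subset U_{a/4}(\Lambda)$ is a periodic $\theta_*$-pseudotrajectory of $f$, then every sequence with $\|A_k-Df(y_k)\|\le\theta_*$ is transversal. In particular, there is no bounded $\theta_*/2$-covector along $y$.
\end{prop}

\begin{proof}
Suppose that the statement fails for arbitrarily small $\theta$ in place of $\theta_*$, and take a counterexample $y$. By Lemma~\ref{lem:periodic}, $y$ carries a covector of exponent $0$ with small error. Let $z$ be a trajectory of $f$ that shadows $y$ with small accuracy $\eps$. Let $\ell$ be given by Lemma~\ref{lem:transfer}(ii) for the distance $2\eps$.

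If $z$ is separated, put $g=f$ and $x=z$. Otherwise Lemma~\ref{lem:closing} gives a map $g$, with $\|g-f\|_L$ small, and a periodic trajectory $x$ of $g$. If $\kappa$ is chosen small enough in terms of $\eps$ and $\ell$, then $x$ $(2\eps,\ell)$-follows $y$. In both cases Lemma~\ref{lem:transfer} gives a covector along $x$ with exponent $0$ and small error.

Consequently there is a nontransversal sequence $\{B_k\}$ such that $\|B_k-Df(x_k)\|$ is small and $B_k$ depends only on the point $x_k$. In the separated case we simply make the covector exact. In the periodic case we then apply Lemma~\ref{lem:periodic} with the least period of $x$. By \eqref{eq:franks}, a small perturbation of $f$ has the trajectory $x$ and is affine along it on balls of a fixed radius, with linear parts $B_k$. This contradicts (M1) and Lemma~\ref{lem:affine}.
\end{proof}

\subsection{Proof of the implication (M1)$\Rightarrow$(M3)}

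Suppose that $\Lambda$ is not uniformly transversal. The number $\theta_*$ is now fixed, and $\theta$ is much smaller.

\textbf{Step 1: a pseudotrajectory with periodic ends.} Let $\theta_1$ and $N$ correspond to the target error $\theta$ in Lemma~\ref{lem:join}. Take $N_1\ge N$ with $2cN\le\theta N_1$, and $\eps\le\theta$ with $r(5\eps)\le\theta$. Take $\eta\le\eps$ such that $r(R^N\eta)\le\theta_1$ and every $\eta$-pseudotrajectory in $\Lambda$ is $\eps$-shadowed. Cover $\Lambda$ by finitely many sets of diameter at most $\eta$.

By Lemma~\ref{lem:dual}, for every $n\in N_1\mathbb N$ some trajectory $\{x_k\}\subset\Lambda$ has a covector $\xi$ with an $n$-peak at $0$. Write $h_k=\log|\xi_k|$. Color each $k\in N_1\Zz$ by a member of the cover containing $x_k$, together with the integer part of $\log_2(|\xi_{k+N}|/|\xi_k|)$. The number $Q$ of colors does not depend on $n$.

Starting at $0$, jump to the last time in $[0,n]$ of the same color, advance by $N_1$, and repeat. This divides $[0,n]$ into at most $Q$ intervals with equally colored endpoints and at most $Q$ intervals of length $N_1$. If $h$ had average slope at least $\theta$ on each interval of the first kind, then
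\[
h_n-h_0\ge\theta(n-QN_1)-cQN_1,
\]
which exceeds $\log2$ for large $n$. Fix such an $n$, and argue in the same way on $[-n,0]$. We obtain equally colored pairs $i'<j'\le0$ and $0\le i<j$ with
\[
h_{j'}-h_{i'}\ge-\theta(j'-i'),\qquad h_j-h_i\le\theta(j-i).
\]

Let $y_k=x_k$ for $i'\le k<j$. Continue $y$ to the right by repeating the block $x_i,\dots,x_{j-1}$, and to the left by repeating $x_{i'},\dots,x_{j'-1}$. This is an $\eta$-pseudotrajectory in $\Lambda$. There are $k_0$ and periodic $\eta$-pseudotrajectories $y^\pm$ such that $y_k=y_k^\pm$ for $\pm k\ge k_0$.

Both $\{\xi_{j+m}\}$ and $\{\xi_{i+m}\}$, $0\le m\le N$, are $\theta_1$-covectors along $\{x_{i+m}\}$. Since $i$ and $j$ have the same color, Lemma~\ref{lem:join} joins the first to the second. Do this in the same way after every jump on the right, and likewise on the left. We get a $\theta$-covector along $y$ that is multiplied by a fixed scalar over each period of either end. Its exponent is at most $2\theta$ on the right and at least $-2\theta$ on the left.

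Multiply it by $e^{-3\theta|k|}$. The result is a bounded covector $\zeta$ along $y$ with small error and with exponents
\[
s^+<0\quad\text{on the right},\qquad s^->0\quad\text{on the left}.
\]
Its two tails extend to covectors along $y^\pm$ of exponents $s^\pm$. Let $\ell$ be given by Lemma~\ref{lem:transfer}(ii) for both of them and the distance $5\eps$.

\textbf{Step 2: the shadowing trajectory.} Let $z$ be a trajectory of $f$ with $|z_k-y_k|\le\eps$. Then $\zeta$ is a bounded covector along $z$ with small error. We record two consequences of Proposition~\ref{prop:loops}.

First, \emph{each $z_m$ is at positive distance from $\{z_k:k\ne m\}$.} Otherwise $z_{k_n}\to z_m$ along a sequence $k_n\to+\infty$ or $k_n\to-\infty$. We may assume that $k_n$ is constant modulo the period of the corresponding end. Then the entire trajectory $z$ lies within $\eps$ of a shift of $y^+$ or $y^-$. So that shift carries a bounded covector with small error, which is impossible.

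Second, \emph{the set $X=\{z_k:|k|\ge k_1\}$ is uniformly transversal for some $k_1$.} Indeed, the sequence equal to $Df(z_k)$ for $k\ge k_0$ and to $Df(y_k^+)$ for $k<k_0$ is transversal. So is the analogous sequence for the left end. By Lemma~\ref{lem:dual} they admit a common $M$. We take $k_1=k_0+M+\ell+1$.

\textbf{Step 3: replacing the ends.} Consider three possibilities, which do not exclude each other.
\begin{itemize}
\item[(A)] $\{z_k\}_{k\ge0}$ is not separated.
\item[(B)] $\{z_k\}_{k<0}$ is not separated.
\item[(C)] These two halves are at distance zero.
\end{itemize}
By Step~2, arbitrarily close pairs have both indices arbitrarily far from $0$. In case (A) there are therefore arbitrarily fine periodic pseudotrajectories $z_p,\dots,z_{q-1}$ with $p$ arbitrarily large. Case (B) is symmetric.

In case (C) there are $p_n\to-\infty$ and $q_n\to+\infty$ with $|z_{p_n}-z_{q_n}|\to0$. Passing to fixed residues, we see that $y^-$ is within $2\eps$ of a shift of $y^+$. For $m\gg n$ the cycle
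\[
z_{q_n},\dots,z_{q_m-1},\ z_{p_m},\dots,z_{p_n-1}
\]
is an arbitrarily fine periodic pseudotrajectory that meets both ends.

We will replace the right end if (A) or (C) holds, and the left end if (B) or (C) holds. An end that is not replaced is separated, and lies at positive distance from the other half. In that situation the cycle used for the other end consists of points of that other half.

To replace the right end, take one of these cycles, with errors at most $\delta$, lying far out in $X$ and passing through $z_q$ with $q>k_1+\ell$. Lemma~\ref{lem:shadow} gives a periodic trajectory $o^+$ of $f$ within $L\delta$ of the cycle. Follow $z$ from time $k_1$ until time $q$, and then follow $o^+$. This pseudotrajectory has a single jump, of size $O(\delta)$. Apply Lemma~\ref{lem:shadow} again, with $\omega_k$ proportional to $\delta e^{-\gamma|k-q|}$. We obtain a half-trajectory $\{z'_k\}_{k\ge k_1}$ of $f$ that is $O(\delta)$-close to this pseudotrajectory and converges to $o^+$.

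For the left end we obtain $o^-$ and $\{z'_k\}_{k\le-k_1}$ in the same way. The number $\delta$ can be taken as small as we like, with $\theta$, $z$, $k_1$, $\ell$ and $L$ fixed. Then $o^\pm$ and the corresponding half of $z'$ both $(4\eps,\ell)$-follow $y^\pm$.

\textbf{Step 4: linear parts on the periodic trajectories.} By Lemma~\ref{lem:transfer}, $o^\pm$ carries a covector of exponent $s^\pm$ with small error. Multiplied by $e^{-s^\pm k}$, it becomes a covector of exponent $0$ for the operators $e^{s^\pm}Df(o^\pm_k)$. Apply Lemma~\ref{lem:periodic} to these operators with the least period of $o^\pm$, and undo the scaling. We get operators $B_x^\pm$, $x\in o^\pm$, with $\|B^\pm_x-Df(x)\|$ small, and spaces $\Omega^\pm$ of exact covectors of exponent $s^\pm$. If only one end is replaced, or if $o^+$ and $o^-$ are disjoint, put $B_x=B_x^\pm$.

Suppose that $o^+$ and $o^-$ are the same trajectory, and index them alike. Let $\Omega^\pm_k$ be the spaces of values at time $k$. Unit elements of $\Omega^-_k$ and $\Omega^+_k$ are at distance at least $\theta_*/(4H)$. Otherwise we could switch at time $k$ from an element of $\Omega^-$ to an element of $\Omega^+$. That would give a bounded $\theta_*/2$-covector, contrary to Proposition~\ref{prop:loops}.

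The space $\Omega^+_k\oplus\Omega_k^-$ has dimension at most four. By Helly's theorem there are therefore finite-rank operators $\Pi_k^\pm$ on $\Bb$, periodic in $k$ and of norm $O(1/\theta_*)$, such that $\chi\Pi^\pm_k=\chi$ for $\chi\in\Omega^\pm_k$ and $\chi\Pi^\pm_k=0$ for $\chi\in\Omega^\mp_k$. With $A_k=Df(o^+_k)$ put
\[
B_k=A_k+\Pi^+_{k+1}(B^+_k-A_k)+\Pi^-_{k+1}(B^-_k-A_k).
\]
Then $\|B_k-A_k\|$ is small, and the elements of both $\Omega^+$ and $\Omega^-$ are exact covectors of $\{B_k\}$.

\textbf{Step 5: the perturbed trajectory.} Let $O$ be the union of the periodic trajectories in use. By Proposition~\ref{prop:loops}, all the sequences $(1-t)Df+tB$ along them are transversal. Lemma~\ref{lem:landing} gives a map $g_1$, with $\|g_1-f\|_L$ small, that is affine near $O$ with linear parts $B_x$. It also gives half-trajectories of $g_1$ that are $\kappa$-close and asymptotic to those of $z'$.

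Let $\tilde z$ consist of these half-trajectories on the replaced ends and of $z_k$ at all other times. The points of $z$ that we keep are at a distance from $O$ that stays bounded below as $\delta\to0$. So $g_1=f$ at these points once $\kappa$ is small enough. Thus $\tilde z$ is a trajectory of $g_1$ except for possible jumps at the times $k_1-1$ and $-k_1$.

These jumps tend to zero with $\delta$ and $\kappa$. By Step~2, the distances from $\tilde z_{k_1-1}$ and from $\tilde z_{-k_1}$ to $O$ and to all other points of $\tilde z$ stay bounded below. Two terms of the form \eqref{eq:bump} therefore remove the jumps. We obtain a map $g_2$, with $\|g_2-f\|_L$ small, that equals $g_1$ near $O$ and has $\tilde z$ as a trajectory. This trajectory visits $z_{k_1-1}$ only once. Hence its points are distinct and do not lie in $O$.

\textbf{Step 6: the contradiction.} Keep the covector $\zeta$ on $[-k_1,k_1]$ and on each end that was not replaced. A replaced end $(5\eps,\ell)$-follows $y^\pm$. By Lemma~\ref{lem:transfer}(ii), $\zeta$ continues along it with exponent $s^\pm$ and small error. Far out on this end, an element of $\Omega^\pm$ is also a covector along $\tilde z$ with small error and the same exponent. Join the two by Lemma~\ref{lem:transfer}(i). Since $s^+<0<s^-$, we obtain a bounded covector $\tilde\zeta$ along $\tilde z$ with small error.

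Sufficiently far out on a replaced end, $g_2$ is already affine on balls of a fixed radius around the points $\tilde z_k$, and $\tilde\zeta$ is exact for its linear parts. Let $S$ be the set of all remaining points of $\tilde z$. It consists of finitely many points together with the ends that were not replaced. So $S$ is separated, and it lies at positive distance from the far tails just described.

At the points of $S$ choose operators that make $\tilde\zeta$ exact, and apply \eqref{eq:franks} with a radius so small that the far tails are unaffected. The resulting map $g_3$ is affine on balls of one fixed radius along its trajectory $\tilde z\subset U_{a/2}(\Lambda)$. Its linear parts have the bounded covector $\tilde\zeta$. By Lemmas~\ref{lem:dual} and~\ref{lem:affine}, $g_3$ does not have shadowing on $U$. Since $\|g_3-f\|_L$ is small, this contradicts (M1). Theorem~\ref{thm:main} is proved.\qed

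\section{Discussion and open questions}\label{sec:discussion}

\textbf{Noncompact sets.} Compactness entered only through the finite cover in Step~1. The proof therefore applies unchanged to an invariant set that is stably shadowable on a uniform neighborhood and whose trajectories are uniformly totally bounded. By this we mean that for each $\eta>0$ every trajectory is covered by a bounded number of $\eta$-balls. Proposition~\ref{prop:loops} needs no compactness at all. We do not know whether, in Corollary~\ref{cor:global}, one constant $M$ works on all of $\Bb$. The missing case is that of long peaks along trajectories that have close returns at all scales, but no returns of the kind found in Step~1.

\textbf{Structural stability.} Corollary~\ref{cor:global} assumes shadowing in addition to uniform structural stability. Removing this assumption would extend Ma\~n\'e's theorem to compact invariant sets in Banach spaces. Our argument uses shadowing twice to produce trajectories, once in Proposition~\ref{prop:loops} and once in Step~2, and we have no substitute for it.

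\textbf{Semiflows.} The proof uses invertibility throughout. A version for noninvertible maps would be needed for parabolic and delay equations.

\section*{Appendix A. The splitting in a Hilbert space}

We prove Theorem~\ref{thm:hilbert}. Generalized hyperbolicity clearly implies uniform transversality: take for $w^s$ and $w^u$ the two components of $w$. For the converse we use an indefinite Lyapunov form for the adjoint equation, as in \cite{Le,MSK}. This step is linear and does not use compactness. For a single operator on a separable complex Hilbert space, the corresponding statement is Pituk's theorem \cite{Pi}.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let all points of $\Lambda$ be $M$-transversal, and identify $\Bb^*$ with $\Bb$. For the covector along the trajectory of $x$ with initial value $\xi_0$, put
\[
Q_x(\xi_0)=\sum_{j=0}^{M-1}\big(|\xi_j|^2-|\xi_{j-M}|^2\big).
\]
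By Lemma~\ref{lem:dual},
\[
Q_{f(x)}(\xi_1)-Q_x(\xi_0)=|\xi_M|^2+|\xi_{-M}|^2-2|\xi_0|^2\ge23|\xi_0|^2.
\]
Let $S_x$ be the self-adjoint operator of $Q_x$, and let $J_x=\operatorname{sign}S_x$, with $\operatorname{sign}0=1$. Replacing $S_x$ by $S_x+R^{-2}J_x$ preserves the inequality with $21$ in place of $23$. The new operator equals $V_xJ_xV_x$, where $V_x=(|S_x|+R^{-2})^{1/2}$ and $V_x^{-1}$ are uniformly bounded.

Change coordinates at $x$ by $\xi\mapsto V_x\xi$ and $v\mapsto V_x^{-1}v$, and let $A_x$ be the derivative in these coordinates. Write $v=v^++v^-$ for the decomposition into the eigenspaces $E_x^\pm$ of $J_x$. The inequality now gives a constant $\mu<1$ such that, whenever $\xi=A_x^*\zeta$,
\[
|\xi^+|^2+|\zeta^-|^2\le\mu^2\big(|\zeta^+|^2+|\xi^-|^2\big).
\]
So $(\zeta^+,-\xi^-)\mapsto(\xi^+,-\zeta^-)$ is a well-defined linear map of norm at most $\mu$ on a subspace of $E^+_{f(x)}\oplus E^-_x$. Extend it by continuity, and by zero on the orthogonal complement. Let
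\[
\Gamma_x:E^+_x\oplus E^-_{f(x)}\to E^+_{f(x)}\oplus E^-_x
\]
be the adjoint of the extension. Call a pair $(v,w)$ \emph{admissible} at $x$ if $(w^+,v^-)=\Gamma_x(v^+,w^-)$. For such a pair $\langle\zeta,w\rangle=\langle A_x^*\zeta,v\rangle$ for all $\zeta$, and hence $w=A_xv$.

Given $v_0^+\in E_x^+$, consider the system
\[
(v^+_{k+1},v^-_k)=\Gamma_{f^k(x)}(v^+_k,v^-_{k+1}),\qquad k\ge0.
\]
It is a contraction in $\ell^2$, so it has a unique square-summable solution. Let $E^s_x$ be the space of the resulting vectors $v_0$. Shifting the solution shows that $A_xE^s_x\subseteq E^s_{f(x)}$.

Put $\Sigma_n=\sum_{k\ge n}|v_k|^2$. Summing the inequalities given by $\|\Gamma\|\le\mu$ over $k\ge n$ yields
\[
\Sigma_{n+1}+|v_n^-|^2\le\mu^2\big(\Sigma_{n+1}+|v_n^+|^2\big).
\]
Consequently $|v_0^-|\le\mu|v_0^+|$ and $\Sigma_{n+1}\le\mu^2\Sigma_n$. The latter gives $|v_n|\le(1-\mu^2)^{-1/2}\mu^n|v_0|$. So $E^s_x$ is the graph of an operator $E^+_x\to E^-_x$ of norm at most $\mu$, and it is uniformly contracted.

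Square-summable admissible sequences on $k\le0$ define $E^u_x$ in the same way. It is the graph of an operator $E^-_x\to E^+_x$ of norm at most $\mu$, and it has the backward inclusion and contraction properties. Two such graphs are complementary, with projections bounded in terms of $\mu$. Returning to the original coordinates gives Definition~\ref{def:GH}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ao} N. Aoki, The set of Axiom A diffeomorphisms with no cycles, Bol. Soc. Brasil. Mat. 23 (1992), 21--65.
\bibitem{BCDMP} N. Bernardes, P. Cirilo, U. Darji, A. Messaoudi, E. Pujals, Expansivity and shadowing in linear dynamics, J. Math. Anal. Appl. 461 (2018), 796--816.
\bibitem{BV} J. Bochi, M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, Ann. of Math. 161 (2005), 1423--1485.
\bibitem{CGP} P. Cirilo, B. Gollobit, E. Pujals, Dynamics of generalized hyperbolic linear operators, Adv. Math. 387 (2021), 107830.
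\bibitem{DP} D. Dragi\v cevi\'c, M. Pituk, Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics, arXiv:2610.08426.
\bibitem{En} P. Enflo, Banach spaces which can be given an equivalent uniformly convex norm, Israel J. Math. 13 (1972), 281--288.
\bibitem{Fr} J. Franks, Necessary conditions for stability of diffeomorphisms, Trans. Amer. Math. Soc. 158 (1971), 301--308.
\bibitem{Go} N. Gourmelon, A Franks' lemma that preserves invariant manifolds, Ergodic Theory Dynam. Systems 36 (2016), 1167--1203.
\bibitem{Gr} L. Graves, Some mapping theorems, Duke Math. J. 17 (1950), 111--114.
\bibitem{Ha} S. Hayashi, Diffeomorphisms in $\mathcal F^1(M)$ satisfy Axiom A, Ergodic Theory Dynam. Systems 12 (1992), 233--253.
\bibitem{He} J. Hedlund, Expansive automorphisms of Banach spaces II, Pacific J. Math. 36 (1971), 671--675.
\bibitem{Le} J. Lewowicz, Lyapunov functions and topological stability, J. Differential Equations 38 (1980), 192--209.
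\bibitem{M77} R. Ma\~n\'e, Characterizations of AS diffeomorphisms, Lecture Notes in Math. 597, Springer, 1977, 389--394.
\bibitem{M82} R. Ma\~n\'e, An ergodic closing lemma, Ann. of Math. 116 (1982), 503--540.
\bibitem{M87} R. Ma\~n\'e, A proof of the $C^1$ stability conjecture, Publ. Math. IH\'ES 66 (1987), 161--210.
\bibitem{MNST} A. Messaoudi, J. Tofanin Neto, M. Saavedra, I. Tsokanos, On generalized hyperbolicity, stability, and shadowing for linear operators, arXiv:2608.17021.
\bibitem{MSK} Yu. Mitropolsky, A. Samoilenko, V. Kulik, Dichotomies and Stability in Nonautonomous Linear Systems, Taylor \& Francis, 2003.
\bibitem{Mo} K. Moriyasu, The topological stability of diffeomorphisms, Nagoya Math. J. 123 (1991), 91--102.
\bibitem{PT} S. Pilyugin, S. Tikhomirov, Lipschitz shadowing implies structural stability, Nonlinearity 23 (2010), 2509--2515.
\bibitem{Pi} M. Pituk, Resolving the generalized hyperbolicity conjecture for shadowing, arXiv:2608.19499.
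\bibitem{Pu} C. Pugh, The closing lemma, Amer. J. Math. 89 (1967), 956--1009.
\bibitem{Sa} K. Sakai, Pseudo-orbit tracing property and strong transversality of diffeomorphisms on closed manifolds, Osaka J. Math. 31 (1994), 373--386.
\bibitem{T1} S. Tikhomirov, Generalized hyperbolicity for diffeomorphisms of Banach spaces, arXiv:2510.05499.
\bibitem{T2} S. Tikhomirov, Discontinuous generalized hyperbolicity and structural stability, arXiv:2610.04179.
\bibitem{WGW} X. Wen, S. Gan, L. Wen, $C^1$-stably shadowable chain components are hyperbolic, J. Differential Equations 246 (2009), 340--357.
\end{thebibliography}

\end{document}
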